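# The orbit types of self-similar actions of $B\wr\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas and Sidki proved that for $d\ge2$ the group $C_p\wr\mathbb Z^d$ has a faithful state-closed representation of degree $p^2$ and none of degree $p$. For every finitely generated abelian group $B$ and every $d\geq 1$, we determine all degrees, and all first-level orbit types, of the faithful state-closed representations of $B\wr\mathbb Z^d$. We do the same for finite-state representations, where the answer is different. In particular, $\mathbb Z^l\wr\mathbb Z^d$ is an automaton group on three letters, which answers a question of Dantas, Santos and Sidki. For $d\ge2$ we also determine the transitive degrees of $B\wr\mathbb Z^d$ for an arbitrary group $B$.

## 1. Introduction

An action of a group $G$ on the tree of words over a finite alphabet is *self-similar* (or *state-closed*) if for each $g\in G$ and each word $w$ there is a *section* $g|_w\in G$ with $g(ww')=g(w)\,g|_w(w')$ for all $w'$. It is *finite-state* if each $g$ has finitely many sections. The *degree* is the size of the alphabet. The *orbit type* $\mathbf m=(m_1,\dots,m_s)$ lists the sizes of the orbits on the alphabet, and the action is *transitive* if $s=1$.

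We call $\mathbf m$ *realizable* if it is the orbit type of a faithful self-similar action of $G$. We call it *finite-state realizable* if that action can be chosen finite-state.

### Previous results

- For $d\ge2$, the group $C_p\wr\mathbb Z^d$ realizes $(p^2)$ but not $(p)$ (Dantas–Sidki [DS1]).
- If $B$ is abelian and $B\wr\mathbb Z^d$ realizes a transitive type, then $B$ has finite exponent (Dantas–Sidki [DS2]).
- For finite abelian $B$, the type $(2|B|)$ is finite-state realizable (Bartholdi–Sidki [BS, Proposition 6.1]).
- For $d=1$ and finite abelian $B$, the type $(|B|)$ is finite-state realizable [SS]. So is $(n)$ when $B=(\mathbb Z/n)^r$ [BŠ].
- If $B$ is finitely generated abelian with torsion subgroup $T$, then $B\wr\mathbb Z^d$ has a faithful finite-state self-similar action of degree $2|T|+4$, and of degree $4$ if $T=0$. Also $\mathbb Z^l\wr\mathbb Z$ realizes $(2,1)$, and $C_p\wr\mathbb Z^2$ realizes $(p,1)$ (Dantas–Santos–Sidki [DSS]). Question 1 of [DSS] asks whether degree $3$ is possible for $\mathbb Z^l\wr\mathbb Z^d$ with $l,d\ge2$.

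The later papers [DOS] and [ADO] extend the existence results to other acting groups. To my knowledge, the degrees above are the best previously obtained for $B\wr\mathbb Z^d$.

### New results

Let $B\neq0$ be a finitely generated abelian group. Let $T$ be its torsion subgroup, $e$ the exponent of $T$, and $e_p$ the $p$-part of $e$. Write $T$ as a direct sum of nontrivial cyclic groups of prime power order, and let $Q$ be the *set* of orders that occur. For $q\in Q$, let $q^-$ be the largest proper divisor of $q$ in $Q\cup\{1\}$, and put
$$\gamma(q)=q/q^- .$$
Here a *proper divisor* of $m$ is a positive divisor less than $m$. The product of $\gamma(q)$ over the powers of $p$ in $Q$ is $e_p$.

Call a tuple of positive integers $(c;n_1,\dots,n_k)$ *sufficient* if $\{q\in Q:q\nmid c\}$ can be partitioned into possibly empty sets $Q_1,\dots,Q_k$ such that $\prod_{q\in Q_i}\gamma(q)$ divides $n_i$ for each $i$. For $k=0$ this means $e\mid c$.

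We consider four conditions on $\mathbf m$. Each is required to hold for some ordering of the $m_i$.

- **(F)** $(a;m_2,\dots,m_s)$ is sufficient for some proper divisor $a$ of $m_1$.
- **(I1)** $s\ge2$, and $(\operatorname{lcm}(a,m_2);m_3,\dots,m_s)$ is sufficient for some proper divisor $a$ of $m_1$.
- **(I2)** $s\ge2$, and $(a;a',m_3,\dots,m_s)$ is sufficient for some proper divisors $a$ of $m_1$ and $a'$ of $m_2$.
- **(L)** $e$ divides $\operatorname{lcm}(m_1,\dots,m_s)$.

A $p$-group is *homocyclic* if it is a direct sum of cyclic groups of the same order.

**Theorem A.** *The orbit types of $B\wr\mathbb Z^d$ are as follows.*

1. *Let $B$ be finite and $d\ge2$. Then $\mathbf m$ is finite-state realizable if and only if (F) holds. It is realizable if and only if either (F) holds, or (L) holds and some $m_i=1$.*
2. *Let $B$ be finite and $d=1$. Then $\mathbf m$ is realizable if and only if (F) or (L) holds. A realizable $\mathbf m$ fails to be finite-state realizable if and only if $\mathbf m=(e)$ and some Sylow subgroup of $B$ is not homocyclic.*
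3. *Let $B$ be infinite and $d\ge1$. Then $\mathbf m$ is realizable if and only if (I1) or (I2) holds, and it is then finite-state realizable.*

**Corollary B.** *Put $\sigma=\sum_{q\in Q}\gamma(q)$ and $\tau=\sum_{p\mid e}e_p$. Among faithful self-similar actions of $B\wr\mathbb Z^d$:*

1. *If $B$ is finite and $d\ge2$, the least degree is $\min(\sigma+2,\tau+1)$, and the least finite-state degree is $\sigma+2$. The transitive degrees are exactly $2e,3e,4e,\dots$, and each is attained by a finite-state action.*
2. *If $B$ is infinite, the least degree is $\max(3,\sigma+2)$, and it is attained by a finite-state action.*

For example, for all $d\ge2$ and $r,l,k\ge1$:

| $B$ | least degree | least finite-state degree | least transitive degree |
|---|---|---|---|
| $C_p^{\,r}$ | $p+1$ | $p+2$ | $2p$ |
| $\mathbb Z^l$ | $3$ | $3$ | none |
| $\mathbb Z^l\times C_p^{\,r}$ | $p+2$ | $p+2$ | none |
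| $C_2\times C_4\times\dots\times C_{2^k}$ | $\min(2k+2,2^k+1)$ | $2k+2$ | $2^{k+1}$ |

The second row answers Question 1 of [DSS]. The first row shows that the degree $p+1$ of [DSS] is attained for every $d\geq2$, but never by a finite-state action.

**Theorem C.** *Let $B$ be any nontrivial group and $d\ge2$. Then $B\wr\mathbb Z^d$ has a faithful transitive self-similar action of degree $m$ if and only if $B$ is abelian, $|B|\le2^{\aleph_0}$, and the exponent of $B$ is finite and is a proper divisor of $m$.*

For $B=C_p$, Theorem C can also be deduced from [DS1] and [BS].

## 2. Preliminaries

Write $X=\mathbb Z^d$ additively, and let $R=\mathbb Z[X]$, with monomials $x^v$. Put $A=B\otimes R$ and $G=A\rtimes X=B\wr X$, with product
$$(u,v)(u',v')=(u+x^vu',\,v+v').$$
We identify $B$ with the constants in $A$. Let $\pi:G\to X$ be the projection and $\varepsilon:A\to B$ the sum of coefficients. The torsion elements of $G$ form the subgroup $U=T\otimes R$. Endomorphisms of $B$ act on $A$ through the coefficients. Endomorphisms of $X$ act on $R$ and $A$ through the exponents.

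For any abelian group $C$ and any $v\ne0$, each nonzero element of $C\otimes R$ has an infinite orbit under $x^v$. In particular $x^v-1$ acts injectively. So an element outside $A$ commutes with no nonzero element of $A$, and every nontrivial normal subgroup of $G$ meets $A$ nontrivially. The normal subgroups of $G$ inside $A$ are the $R$-submodules.

Let $f_i:H_i\to G$ ($1\le i\le s$) be homomorphisms defined on subgroups of finite index $m_i$. Call $K\le G$ *invariant* if $K$ is normal in $G$, and $K\le H_i$ and $f_i(K)\le K$ for all $i$.

Choose a left transversal for each $H_i$, and take their disjoint union as the alphabet. For $t$ in the $i$-th transversal, put
$$g(t)=t',\qquad g|_t=f_i(t'^{-1}gt),\tag{1}$$
where $t'$ represents $gtH_i$. This defines a self-similar action of type $\mathbf m$ whose kernel is the largest invariant subgroup ([NS] for $s=1$, [DSS, Proposition A] in general).

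Conversely, given a faithful self-similar action, choose a letter $\xi_i$ in each orbit. Let $H_i$ be its stabilizer and put $f_i(h)=h|_{\xi_i}$. Then there is no nontrivial invariant subgroup $K$. Indeed, each $k\in K$ fixes every letter $g\xi_i$, and its section there is a conjugate of $f_i(g^{-1}kg)$, so lies in $K$. By induction $K$ fixes every word.

## 3. Obstructions

Fix a faithful self-similar action of type $\mathbf m$, with maps $f_i:H_i\to G$ as above. We omit the index $i$ when discussing a single orbit.

### 3.1. Three kinds of orbit

In this subsection $B$ may be any nonzero abelian group. Put $Y=\pi(H)$ and
$$\nu=[U:U\cap H],\qquad \nu'=[A:(A\cap H)+U].$$
Then $[G:H]=\nu\,\nu'\,[X:Y]$. Call the orbit

- *flat* if $f(H)\le A$;
- *escaping* if $f(A\cap H)\not\le A$;
- *skew* otherwise.

For a skew orbit, $f$ induces a nonzero homomorphism $\alpha:Y\to X$, and
$$f(x^yu)=x^{\alpha y}f(u)\qquad(y\in Y,\ u\in A\cap H).\tag{2}$$

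Let $H_0$ be the normal core of $\bigcap H_i$ and let $N$ be a positive multiple of $[G:H_0]$. Let $J$ be the ideal of $R$ generated by all $x^{Nv}-1$. Then $NA$ and $NX$ lie in $H_0$. Taking commutators gives
$$JA\le H_0,\qquad J^2A+NJA\le[H_0,H_0].$$
Every endomorphism of $X$ maps $J$ into $J$.

**Lemma 1.** *If an orbit is not skew, then $f$ kills $J^2A$ and $NJA$. If it is escaping, then $f$ also kills $U\cap H$.*

*Proof.* In the flat case $f(H)$ is abelian. In the escaping case the abelian group $f(A\cap H)$ contains an element outside $A$, so it meets $A$ trivially. Both $f([H,H])$ and $f(U\cap H)$ lie in this intersection. ∎

For an abelian group $C$, put $\Omega_n(C)=\{c:nc=0\}$. For a power $n>1$ of a prime $p$, put $S_n(C)=(n/p)\,\Omega_n(C)$. Write $S_n$ for $S_n(A)=S_n(U)$.

**Lemma 2.** *Let $\Phi$ be one of the operations $C\mapsto NC$ or $C\mapsto S_n(C)$. For a skew orbit, $f(\Phi(A)\cap H)\le\Phi(A)$.*

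*Proof.* The subgroup $\Phi(A\cap H)$ has finite index in $\Phi(A)$, and $f$ maps it into $\Phi(A)$. So the image of $f(\Phi(A)\cap H)$ in $A/\Phi(A)=(B/\Phi(B))\otimes R$ is finite. By (2), this image is stable under some $x^v$ with $v\neq0$. Hence it is zero. ∎

The use of $NA$ as an obstruction goes back to [DS2].

### 3.2. Divisibility conditions

In this subsection we assume only that $T$ has finite exponent. Then $T$ is a direct sum of cyclic groups, so $Q$ and $\gamma$ are defined as before.

We have $S_p\ge S_{p^2}\ge\cdots$. If $q\in Q$ is a power of $p$, then $S_q$ is a nonzero free $\mathbb F_p[X]$-module, and $S_n=S_q$ for all powers $n$ of $p$ with $q^-<n\le q$.

Say that an orbit *breaks* $q\in Q$ unless $S_q\le H$ and $f(S_q)\le S_q$. By faithfulness, every $q\in Q$ is broken by some orbit.

**Lemma 3.** *(a) The product of $\gamma(q)$ over all $q$ broken by a given orbit divides its index $\nu$.*

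*(b) If a skew or escaping orbit breaks $q$, then $q\mid\nu$.*

*Proof.* Multiplication by $n/p$ gives an isomorphism $\Omega_n(C)/\Omega_{n/p}(C)\cong S_n(C)$. Filtering each primary component of $U$ by the subgroups $\Omega_n$, we get
$$\nu=\prod_n\,[S_n:S_n(U\cap H)],\tag{3}$$
where $n$ runs over the prime powers greater than $1$.

(a) Let $q\in Q$ be a power of $p$. Suppose the factor in (3) equals $1$ for some power $n$ of $p$ with $q^-<n\le q$. Then $S_q=S_n(U\cap H)$. This lies in $H$ and is mapped by $f$ into $S_n(U)=S_q$, so $q$ is not broken. Hence for a broken $q$ all these factors are divisible by $p$, and their product is divisible by $\gamma(q)$. Different $q$ use different factors.

(b) By Lemmas 1 and 2, $f(S_q\cap H)\le S_q$. So $S_q\not\le H$. Therefore the factors in (3) with $n=p,p^2,\dots,q$ are all divisible by $p$. ∎

The coprimality argument in the next proof is adapted from [DS1, Theorem 1].

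**Lemma 4.** *Consider a skew orbit with $Y=X$.*

*(a) If $r\in R$ and $\alpha(r)=0$, then $f(rJA)=0$.*

*(b) Let $q\in Q$. If $S_q\le H$ or $\operatorname{rank}\alpha\ge2$, then $f(IS_q)\le\alpha(I)S_q$ for every ideal $I\subseteq J$.*

*Proof.* By (2), $f(ru)=\alpha(r)f(u)$ for all $r\in R$ and $u\in A\cap H$. This gives (a). Together with Lemma 2 it gives (b) when $S_q\le H$.

Suppose $\operatorname{rank}\alpha\ge2$. Choose $v,w\in NX$ with $\alpha v,\alpha w$ linearly independent, and put $g=x^v-1$ and $h=x^w-1$. The images of $\alpha(g)$ and $\alpha(h)$ in the factorial ring $\mathbb F_p[X]$ are coprime, because the quotient by them is $\mathbb F_p[X/\langle\alpha v,\alpha w\rangle]$, which has Krull dimension $d-2$.

For $u\in S_q$ we have
$$\alpha(h)f(gu)=f(ghu)=\alpha(g)f(hu),$$
and $f(gu),f(hu)$ lie in the free module $S_q$ by Lemma 2. So $f(gu)=\alpha(g)u'$ for some $u'\in S_q$. For $j\in J$ it follows that
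$$\alpha(g)f(ju)=\alpha(j)f(gu)=\alpha(g)\alpha(j)u'.$$
Hence $f(ju)=\alpha(j)u'$. ∎

**Lemma 5.** *Suppose every skew orbit has $Y_i=X$. Then for each $q\in Q$ there is a skew orbit with $\operatorname{rank}\alpha_i=1$ and $S_q\not\le H_i$. For this orbit $q\mid m_i$.*

*Proof.* Otherwise $J^2S_q$ is a nontrivial invariant subgroup, by Lemmas 1 and 4(b). The last assertion follows from Lemma 3(b). ∎

**Lemma 6.** *Suppose every skew orbit has $Y_i=X$ and the action is finite-state. Then the maps $\alpha_i$ of the skew orbits generate a finite submonoid $M$ of $\operatorname{End}(X)$.*

*Proof.* Let $w=\xi_{i_1}\cdots\xi_{i_k}$ be a word in the chosen letters of skew orbits, and put $\alpha_w=\alpha_{i_k}\cdots\alpha_{i_1}$. If $h$ fixes $w$, then $\pi(h|_w)=\alpha_w(\pi h)$. Given $g\in G$, choose $\ell\ge1$ such that $g^\ell$ fixes $w$. Then
$$\alpha_w(\pi g)=\frac1\ell\,\pi(g^\ell|_w)=\frac1\ell\sum_{j=0}^{\ell-1}\pi\bigl(g|_{g^jw}\bigr).$$
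So $\alpha_w(\pi g)$ is a lattice point in the convex hull of a finite set that does not depend on $w$. Now let $\pi g$ run over a basis of $X$. ∎

### 3.3. Necessity in Theorem A

From now until Section 5, $B$ is finitely generated. We take $N$ divisible by $e$.

**Lemma 7.** *If (L) holds and (F) fails, then the $m_i$ are pairwise coprime and their product is $e$.*

*Proof.* For each $p\mid e$ choose $i(p)$ with $e_p\mid m_{i(p)}$. Put $a_i=\prod_{i(p)=i}e_p$, which divides $m_i$. If $a_i\ne m_i$, put the $i$-th entry first and take $a=a_i$. For each prime $p\nmid a$, assign the powers of $p$ in $Q$ to $i(p)$. This verifies (F). Hence $m_i=a_i$ for all $i$. ∎

**Infinite $B$.** Some skew orbit has $Y_i\ne X$. Otherwise the nonzero module $NJA$ would be invariant, by Lemma 1, Lemma 2 and (2). Number this orbit $1$. Then $a=\nu_1$ is a proper divisor of $m_1$.

Some orbit fails to map $NA$ into itself. Number it $2$; by Lemma 2 it is not skew.

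- Suppose it is escaping. By Lemma 3(b), each $q\nmid\operatorname{lcm}(a,m_2)$ is broken by an orbit $i\ge3$. Assign $q$ to one such orbit. Lemma 3(a) gives (I1).
- Suppose it is flat. If $\nu_2'=1$, then $NA=N(A\cap H_2)$, which $f_2$ maps into $NA$. So $\nu'_2>1$, and $a'=\nu_2$ is a proper divisor of $m_2$. Each $q\nmid a$ is broken by an orbit $i\ge2$, and Lemma 3(a) gives (I2).

**Finite $B$.** If some skew orbit has $Y_i\neq X$, then Lemma 3 gives (F) in the same way, with $a=\nu_i$. So assume that (F) fails. Then every skew orbit has $Y_i=X$, and Lemma 5 gives (L). Three claims remain.

*Claim 1. If $d\ge2$, then some $m_i=1$.*

Otherwise, by Lemma 7, each $m_i$ has a prime factor that divides $e$ and no other $m_j$. By Lemma 5, every orbit is then skew with $\alpha_i$ of rank $1$. Choose $0\ne v_i\in\ker\alpha_i$. By Lemma 4(a), every $f_i$ kills the nonzero module $\prod_i(x^{v_i}-1)\,JA$. This contradicts faithfulness.

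*Claim 2. If $d\ge2$, then the action is not finite-state.*

Suppose it is, and let $M$ be the finite monoid of Lemma 6. Consider the ideal
$$I=\{r\in R:\ \beta(r)=0\text{ for every non-injective }\beta\in M\}.$$
It contains the product of the elements $x^{v_\beta}-1$ over all non-injective $\beta\in M$, where $0\neq v_\beta\in\ker\beta$. So $K=IJ^2S_q$ is nonzero for $q\in Q$. Also $\alpha_i(I)\subseteq I$, since $\beta\alpha_i$ is non-injective whenever $\beta$ is.

Orbits that are not skew kill $K$ by Lemma 1. Skew orbits with $\alpha_i$ non-injective kill $K$ by Lemma 4(a). The remaining orbits have $\operatorname{rank}\alpha_i=d\ge2$, and they map $K$ into $K$ by Lemma 4(b). So $K$ is invariant, a contradiction.

*Claim 3. If $d=1$, $\mathbf m=(e)$ and the action is finite-state, then all Sylow subgroups of $B$ are homocyclic.*

The single orbit is skew, and $\alpha=\pm1$ by Lemma 6. Suppose the Sylow $p$-subgroup is not homocyclic, and put $q=e_p$. Then $S_p/S_q$ is a nonzero free module of finite rank over $\mathcal O=\mathbb F_p[x^{\pm1}]$.

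By Lemma 5, $S_q\not\le H$. Since $\nu\mid e$, the factors of (3) with $n=p,p^2,\dots,q$ all equal $p$. Hence $S'=S_p\cap H$ has index $p$ in $S_p$, and $S'+S_q=S_p$.

Let $V\supset V_q$ be the $\mathbb F_p(x)$-spaces obtained from $S_p\supset S_q$ by extending scalars. The submodule $S'$ spans $V$, so $f|_{S'}$ extends to an $\alpha$-semilinear map $\mu:V\to V$. By Lemma 2, $\mu$ preserves $V_q$. Since $S'+S_q=S_p$, the induced map on $V/V_q$ preserves the lattice $S_p/S_q$.

The map $\mu^2$ is linear. Its characteristic polynomial $P$ on $V/V_q$ is therefore monic with coefficients in $\mathcal O$. Since $P(\mu^2)V\subseteq V_q\ne V$, there is $z\ne0$ with $P(\mu^2)z=0$. The $\mathcal O$-module $W$ spanned by all $\mu^kz$ ($k\ge0$) is then finitely generated and $\mu$-stable.

Choose $0\ne c\in\mathcal O$ with $cW\le S'$. Since $\alpha$ fixes $c\,\alpha(c)$, the module $c\,\alpha(c)W$ is a nontrivial invariant subgroup, a contradiction.

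This proves all the necessity statements of Theorem A.

## 4. Constructions

### 4.1. Maps on the lamp group

Write $B=\mathbb Z^l\oplus T$ with $l\ge0$. Let $z_1,\dots,z_l$ be a basis of $\mathbb Z^l$. If $l\geq1$, let $\lambda:B\to\mathbb Z$ be the coefficient of $z_1$.

For each $p\mid e$, choose a basis $b_1,\dots,b_r$ of the Sylow subgroup $T_p$, with orders $q_1\ge\dots\ge q_r$. We suppress $p$ from this notation. Put $q_{r+1}=1$ and $b_{r+1}=0$. For $1\le j\le r$ put
$$\bar b_j=(q_j/p)\,b_j,\qquad V_j=\langle\bar b_1,\dots,\bar b_j\rangle .$$

Define an automorphism $\theta$ of $B$, of finite order, as follows. It permutes the $z_i$ cyclically, and on each $T_p$
$$\theta b_1=b_1,\qquad\theta b_j=b_j+(q_{j-1}/q_j)\,b_{j-1}\quad(j\ge2).$$
Then $\theta\bar b_j=\bar b_j+\bar b_{j-1}$ for $j\geq2$, so $\theta$ acts on $\Omega_p(T)$ as a single Jordan block. Consequently:

$(\ast)$ *If $L\le T$ is $\theta$-stable and $L\cap T_p\ne0$, then $L\cap\Omega_p(T)=V_j$ for some $j\ge1$.*

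For an integer $c\geq 1$, define $T(c)\le T$ by omitting from each of our bases the first vector whose order divides $c$, if there is one. Then $[T:T(c)]$ divides $c$, and
$$q_j\mid c\ \Longrightarrow\ V_j\not\le T(c).\tag{4}$$

For $P\subseteq Q$, let $T^P$ be generated by the elements $(q_j/q_{j+1})b_j$ with $q_j\in P$ and the elements $b_j$ with $q_j\notin P$, over all primes. Its index in $T$ is $\prod_{q\in P}\gamma(q)$. Define $\varphi^P:T^P\to T$ by
$$(q_j/q_{j+1})b_j\mapsto b_{j+1}\quad(q_j\in P),\qquad b_j\mapsto0\quad(q_j\notin P).$$
This is well defined, since $(q_j/q_{j+1})b_j$ has order $q_{j+1}$.

Let $q_j\in P$. If $j=r$, then $\bar b_j\notin T^P$. If $j<r$, then $\varphi^P(\bar b_j)=\bar b_{j+1}$. Thus
$$q_j\in P\ \Longrightarrow\ V_j\not\le T^P\ \text{ or }\ \varphi^P(V_j)\not\le V_j.\tag{5}$$

### 4.2. Reduction to the constants

For $n\ge2$ put $Y=n\mathbb Z\times\mathbb Z^{d-1}$, and define $\alpha:Y\to X$ and $\Lambda:A\to A$ by
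$$\alpha(v_1,\dots,v_d)=(v_2,\dots,v_d,v_1/n),\qquad \Lambda\Bigl(\sum_{v\in X} u_vx^v\Bigr)=\sum_{v\in Y}u_vx^{\alpha v}.$$
The map $\alpha$ is standard [NS]. Restricting configurations to a subgroup in this way is the idea of [BS, Proposition 6.1]. It is combined with a cyclic permutation of the $z_i$ in [DSS, Section 5].

**Lemma 8.** *Let $B$ be any nonzero abelian group, $\theta$ any injective endomorphism of $B$, and $B_1\le B$. Put*
$$H_1=\varepsilon^{-1}(B_1)\rtimes Y,\qquad f_1(u,y)=(\theta\Lambda u,\alpha y).$$
*Then $f_1$ is a homomorphism and $[G:H_1]=n[B:B_1]$. Suppose $1\ne K\le H_1$ is normal in $G$ and $f_1(K)\le K$. Then $K\cap X=0$, and $K\cap B$ is a nonzero $\theta$-stable subgroup of $B_1$.*

*Proof.* The map $f_1$ is a homomorphism because $\Lambda(x^yu)=x^{\alpha y}\Lambda u$ for $y\in Y$. The index is clear.

The partial map $\alpha^{kd}$ is division by $n^k$, with domain $n^kX$. So $K\cap X\le\bigcap_kn^kX=0$.

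Since $K\cap A$ is a nonzero submodule, it contains an element $u$ with constant term $u_0\ne0$. For large $k$, the support of $u$ meets $n^kX$ only in $0$. Then $f_1^{kd}(u)=\theta^{kd}u_0$ is a nonzero element of $K\cap B$. Finally, $H_1\cap B=B_1$, and $f_1$ agrees with $\theta$ on $B_1$. ∎

### 4.3. Finite-state actions for (F), (I1) and (I2)

Assume that $B$ is finite and (F) holds, or that $B$ is infinite and (I1) or (I2) holds. Let $Q_i$ be the part of the partition assigned to $m_i$. In case (I2), $Q_2$ is the part assigned to $a'$.

For the first orbit use Lemma 8, with $\theta$ as in §4.1, $B_1=\mathbb Z^l\oplus T(a)$ and $n=m_1/[B:B_1]\ge2$.

For $i\ge2$ we choose a subgroup $B_i\le B$ of index dividing $m_i$, and a homomorphism $\varphi_i:B_i\to G$. Below, $z\in\mathbb Z^l$ and $b\in T$.

- For $i=2$ in case (I1), take $B_2=\mathbb Z^l\oplus T(m_2)$ and $\varphi_2(z+b)=(0,\lambda(z)v_0)$, where $v_0=(1,0,\dots,0)\in X$. This device comes from [DSS].
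- For $i=2$ in case (I2), put $k=m_2/a'\ge2$. Take $B_2=\{z:k\mid\lambda(z)\}\oplus T^{Q_2}$ and $\varphi_2(z+b)=(\lambda(z)/k)\,z_1+\varphi^{Q_2}(b)$.
- In all other cases, take $B_i=\mathbb Z^l\oplus T^{Q_i}$ and $\varphi_i(z+b)=\varphi^{Q_i}(b)$.

Choose any $Y_i\le X$ of index $m_i/[B:B_i]$, and put
$$H_i=\varepsilon^{-1}(B_i)\rtimes Y_i,\qquad f_i(u,y)=\varphi_i(\varepsilon u).$$
These maps define an action of type $\mathbf m$.

**The action is faithful.** Suppose $K\ne1$ is invariant. By Lemma 8, $L=K\cap B$ is nonzero and $\theta$-stable. It lies in every $B_i$.

Suppose $L\cap T\ne0$. By $(\ast)$, $L\cap\Omega_p(T)=V_j$ for some $p$ and $j$. By (4), $q_j\nmid a$, and in case (I1) also $q_j\nmid m_2$. Since $q_j$ is a prime power, it belongs to some $Q_i$. But $L\cap\Omega_p(T)$ lies in $T^{Q_i}$ and is stable under $\varphi^{Q_i}$. This contradicts (5).

So $L\cap T=0$, which is already a contradiction if $B$ is finite. Otherwise $eL$ is a nonzero $\theta$-stable subgroup of $\mathbb Z^l$, so it contains some $z$ with $\lambda(z)\ne0$. In case (I1), $\varphi_2(z)$ is a nonzero element of $K\cap X$, contrary to Lemma 8. In case (I2), iterating $\varphi_2$ shows that every power of $k$ divides $\lambda(z)$, which is impossible.

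**The action is finite-state.** For each $H_i$ use the transversal consisting of the elements $(x^vb,v)$, where $v$ runs over a transversal of $\pi(H_i)$ in $X$ and $b$ over a transversal of $B_i$ in $B$. Choose $b\in T$, except for $i=2$ in case (I2), where we choose $0\le\lambda(b)<k$.

For $g=(u,w)$, $t=(x^vb,v)$ and $t'=(x^{v'}b',v')$, we have
$$t'^{-1}gt=(x^{-v'}u+x^yb-b',\ y),\qquad y=w+v-v'.\tag{6}$$

As a linear map of $\mathbb R^d$, $\alpha$ satisfies $\alpha^d=1/n$. So there is a norm with $|\alpha v|\le\kappa|v|$ for some $\kappa<1$. Let $\delta$ bound the norms of the chosen representatives $v$. For $u\in A$, let $\|u\|$ be the sum of the absolute values of all the $\mathbb Z^l$-coordinates of its coefficients.

Take $C\ge1$, and take $\rho$ with $\rho\ge C|v_0|$ and $\kappa(\rho+2\delta)\le\rho$. Put
$$E=\{(u,w):\ \|u\|\le C,\ \ |w|\le\rho,\ \ |v|\le\rho\text{ for all }v\in\operatorname{supp}u\}.$$
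This set is finite, and every element of $G$ lies in such a set. It suffices to show that $E$ is closed under sections. Let $g=(u,w)\in E$.

On the first orbit, both $y$ and the support in (6) lie in the ball of radius $\rho+2\delta$. The map $\alpha$ takes this ball into the ball of radius $\rho$. Also $b,b'\in T$, and $\theta\Lambda$ does not increase $\|\cdot\|$. So these sections lie in $E$.

On the other orbits the section is $\varphi_i(\varepsilon u+b-b')$. It is an element of $T$, or an element of $X$ of norm at most $C|v_0|$, or a constant $u'$ with $\|u'\|\le(C+k-1)/k\le C$. In each case it lies in $E$.

**Example.** For $\mathbb Z^l\wr\mathbb Z^d$ and $\mathbf m=(2,1)$ this gives the following automaton on $\{0,1,2\}$. Each triple lists the sections, and the indices of the $z_i$ are read modulo $l$.
$$x_1=(0\,1)(1,x_d,1),\qquad x_j=(x_{j-1},x_{j-1},1)\quad(2\le j\le d),$$
$$z_1=(z_2,1,x_1),\qquad z_i=(z_{i+1},1,1)\quad(2\le i\le l).$$

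### 4.4. The remaining types

Let $B$ be finite, and suppose that (L) holds and (F) fails. By Lemma 7, the $m_i$ are pairwise coprime with product $e$.

Write the elements of $A_p=T_p\otimes R$ as $u=\sum_j u_jb_j$ with $u_j\in(\mathbb Z/q_j)[X]$. Put
$$H_i=\varepsilon^{-1}(T(m_i))\rtimes X .$$
This subgroup has index $m_i$. It is defined by the condition $\varepsilon(u_1)=0$ on each component $A_p$ with $p\mid m_i$.

A nontrivial invariant subgroup $K$ meets some $A_p$ nontrivially. So in each case it suffices to show that $K_p=K\cap A_p$ is zero for all $p$. We use two facts.

- **(i)** A nonzero element of $(\mathbb Z/q)[x^{\pm1}]$ is not divisible by all powers of $1-x$. Indeed, multiplication by $1-x$ increases the difference between the highest and lowest exponents by one.
- **(ii)** If $0\ne u\in A_p$, then $(\theta^ku)_1\ne0$ for some $k\ge0$. Indeed, by $(\ast)$, the $\theta$-stable subgroup generated by a nonzero coefficient of $u$ contains $\bar b_1$.

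**Case 1: $d\ge2$ and some entry, say $m_s$, equals $1$.** We extend the construction of [DSS, Theorem D]. Define endomorphisms of $X$ by
$$\beta v=(v_1,0,\dots,0),\qquad\omega v=(v_1+v_2,\dots,v_{d-1}+v_d,v_d).$$
For $v\ne0$, the first coordinate of $\omega^kv$ is the nonzero polynomial $\sum_j\binom k{j-1}v_j$ in $k$. So $\beta\omega^k$ is injective on any given finite subset of $X$ once $k$ is large.

Put $f_s(u,v)=(\theta\omega u,\omega v)$. For $i<s$ put $f_i(u,v)=(\mu_iu,\beta v)$. Here $\mu_i$ is zero on $A_p$ if $p\nmid m_i$. If $p\mid m_i$, it is given on $A_p\cap H_i$ by
$$\mu_iu=\frac{\beta(u_1)}{1-x_1}\,b_1,\qquad x_1=x^{(1,0,\dots,0)}.$$

Take $i$ with $p\mid m_i$. Iterating $f_i$ and using (i) shows that $\beta(u_1)=0$ for all $u\in K_p$. Applying this to $f_s^k(u)$ gives $\beta\omega^k\bigl((\theta^ku)_1\bigr)=0$ for all $k$. For large $k$, the map $\beta\omega^k$ is injective on the support of $u$, so $(\theta^ku)_1=0$. Since $\theta$ has finite order, (ii) gives $u=0$. So $\mathbf m$ is realizable.

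In the remaining cases $d=1$. For $u\in A_p$ with $\varepsilon(u_1)=0$, let $Du$ be obtained by dividing $u_1$ by $1-x$ and keeping the other coordinates.

**Case 2: $d=1$ and $s\ge2$.** Put $f_i(u,v)=(\mu_iu,v)$, where $\mu_i$ acts on the $p$-component as $D$ if $p\mid m_i$, and as $\theta$ otherwise. Both possibilities occur for each $p$. Stability under $D$ and (i) give $u_1=0$ for all $u\in K_p$. Stability under $\theta$ and (ii) then give $K_p=0$.

**Case 3: $d=1$, $\mathbf m=(e)$, and all $T_p$ are homocyclic** (compare [BŠ]). Put $f(u,v)=(\mu u,v)$, where on each $p$-component
$$\mu(u_1,\dots,u_r)=\bigl(u_2,\dots,u_r,\ u_1/(1-x)\bigr).$$
Every coordinate of an element of $K_p$ is divisible by all powers of $1-x$. So $K_p=0$.

The actions in Cases 2 and 3 are finite-state if the transversals are chosen in $B$. The sections of $(u,w)$ are then of the form $(\mu_i(u+x^wb-b'),w)$. So for each $\rho$, the finite set of elements with $w$ and $\operatorname{supp}u$ in $[-\rho,\rho]$ is closed under sections.

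**Case 4: $d=1$, $\mathbf m=(e)$, and $B$ is any finite abelian group.** Let $n=e+1$, let $\psi$ be the substitution $x\mapsto x^n$, and put
$$f(u,v)=(\theta\psi Du,\ nv).$$

Suppose $K_p\ne0$. Then $K'=K\cap S_p$ is a nonzero $f$-stable submodule. Write its elements as $u=\sum_jg_j\bar b_j$ with $g_j\in\mathbb F_p[x^{\pm1}]$. Membership in $H$ means $g_1(1)=0$. The coordinates of $f(u)$ are
$$g_1'=\frac{g_1(x^n)}{1-x^n}+g_2(x^n),\qquad g_j'=g_j(x^n)+g_{j+1}(x^n)\quad(j\ge2),$$
where $g_{r+1}=0$. Choose $0\neq u\in K'$ whose last nonzero coordinate has the least possible index $j$.

Suppose $j=1$. Since $p\nmid n$, each application of $f$ lowers the order of vanishing of $g_1$ at $x=1$ by exactly one. So some iterate of $u$ leaves $H$, a contradiction.

Suppose $j\ge2$. The element $g_jf(u)-g_j'u$ of $K'$ vanishes in all coordinates from the $j$-th onwards. By minimality it is zero. So the rational function $c=g_{j-1}/g_j$ satisfies
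$$c(x)=\eta(x)\,c(x^n)+1,$$
where $\eta=1/(1-x^n)$ if $j=2$, and $\eta=1$ otherwise. If $c$ had a pole of order $k>0$ at $0$, the right side would have a pole of order $nk>k$. So $c$ is regular at $0$, and $c(0)=c(0)+1$, a contradiction. Hence $(e)$ is realizable.

This completes the proof of Theorem A. ∎

## 5. Proofs of Corollary B and Theorem C

**Proof of Corollary B.** A sum of integers that are all at least $2$ is at most their product. Put $\sigma(c)=\sum_{q\in Q,\ q\mid c}\gamma(q)$. The corresponding product divides $c$, so $\sigma(c)\le c$. Also $\sigma(1)=0$. Hence for a proper divisor $a$ of $m_1$,
$$m_1\ge2a\ge\sigma(a)+2,\qquad \sigma(\operatorname{lcm}(a,m_2))\le\sigma(a)+m_2 .$$
If $(c;n_1,\dots,n_k)$ is sufficient, then $\sigma\le\sigma(c)+\sum n_i$. So each of (F), (I1) and (I2) forces $\sum m_i\ge\sigma+2$. Conditions (I1) and (I2) also force $\sum m_i\ge3$.

The type consisting of $2$ and the numbers $\gamma(q)$, $q\in Q$, has degree $\sigma+2$ and satisfies (F) with $a=1$. If $Q\ne\emptyset$, it also satisfies (I1), with $m_2=\gamma(\min Q)=\min Q$. If $Q=\emptyset$, the type $(2,1)$ satisfies (I1).

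A type that satisfies (L) and has an entry $1$ has degree at least $\tau+1$. Equality holds for the type consisting of $1$ and the numbers $e_p$, $p\mid e$. Finally, $(m)$ satisfies (F) exactly when $e$ is a proper divisor of $m$. The corollary now follows from Theorem A. ∎

**Proof of Theorem C.** *Necessity.* The automorphism group of the tree is residually finite and has cardinality at most $2^{\aleph_0}$. Gruenberg [G] proved that if $B\wr X$ is residually finite and $X$ is infinite, then $B$ is abelian. So §3.1 applies.

The single orbit is skew, since otherwise $J^2A$ would be invariant by Lemma 1. By Lemma 2, $NA$ is invariant and hence zero. So $B$ has finite exponent $e$, as was shown in [DS2], and §3.2 applies. Lemma 3(b) gives $e\mid\nu$, so $e\mid m$.

If $m=e$, then $Y=X$, and $\alpha$ has rank $1$ by Lemma 5. For $0\ne v\in\ker\alpha$, the module $(x^v-1)JA$ is then invariant by Lemma 4(a), a contradiction.

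*Sufficiency.* By Lemma 8, it is enough to find an injective endomorphism of $B$ and a subgroup $B_1$ of index dividing $e$ that contains no nonzero subgroup stable under this endomorphism. We can do this separately on each primary component, so assume that $e$ is a power of $p$.

We will embed $B$ in $W=(\mathbb Z/e)^{\mathbb N}$ as a subgroup that the left shift maps injectively into itself. The shift, together with the subgroup $B_1$ of sequences in $B$ with initial term $0$, then has the required properties.

Write $B=B'\oplus B''$. Here $B'$ is finite and $B''=\bigoplus_q(\mathbb Z/q)^{(\kappa_q)}$, where each $\kappa_q$ is zero or an infinite cardinal at most $2^{\aleph_0}$.

If $B'\neq0$, apply §4.1 to $B'$. Let $\chi:B'\to\mathbb Z/q_1\hookrightarrow\mathbb Z/e$ be the coefficient of $b_1$. By $(\ast)$, the map $b\mapsto(\chi(\theta^kb))_{k\ge0}$ embeds $B'$ in $W$. The shift acts on the image as the automorphism $\theta$.

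The shift makes $\Omega_p(W)\cong\mathbb F_p^{\mathbb N}$ a module over the countable ring $\mathbb F_p[t]$. Its torsion submodule consists of linear recurrence sequences and so is countable. Hence $\Omega_p(W)$ contains $2^{\aleph_0}$ elements that are linearly independent over $\mathbb F_p[t]$.

Choose disjoint sets of these elements, one of size $\kappa_q$ for each $q$. For each $w$ in the set for $q$, choose $\tilde w\in W$ with $(q/p)\tilde w=w$. All shifts of the chosen $w$ are linearly independent over $\mathbb F_p$. So the shifts of the $\tilde w$ are independent and generate a copy of $B''$, which the shift maps injectively into itself.

The socle of this copy is torsion-free over $\mathbb F_p[t]$. It therefore meets the finite shift-stable copy of $B'$ trivially. The sum of the two copies is the required embedding of $B$. ∎
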